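\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Low rank matrices with entries from a geometric progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Solymosi asked how small the rank of an $n\times n$ matrix can be if its off-diagonal entries are powers of two and its diagonal entries are not. We raise their lower bound from about $(\log n)^{1/8}$ to $2^{\sqrt{\log n}-4}$. A bound of the form $2^{c\sqrt{\log n}}$ holds uniformly for all multiplicative groups of bounded rank that do not contain two multiplicatively independent algebraic numbers. The main step shows that applying a homomorphism of such a group to the entries of a matrix of rank $d$ gives a matrix of rank at most $d^{O(\log d)}$, which is best possible. Applications include tight bounds for matrices with few distinct entries and for sets of lines.
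\end{abstract}

\section{Introduction}

Restrictions on the entries of a matrix often force its rank to be large, and many results in combinatorics and geometry are proved in this way, see \cite{Alon1,Alon2}. Usually the off-diagonal entries are confined to a small finite set, or are small in absolute value. Alon and Solymosi \cite{AS} showed that it suffices to confine them to a multiplicative group $G\le\C^*$ of finite rank $r$. If the off-diagonal entries of an $n\times n$ matrix of rank $d$ lie in $G$ and the diagonal entries do not, then $n\le \exp(O(rd^7\log d))$. Their proof relies on the Subspace Theorem \cite{ESS,AV}, as do the related counting results in \cite{MOS}. This appears to be the best bound in the literature, even for $r=1$.

Alon and Solymosi singled out the group of powers of $2$ as an open problem. For this group their results place the smallest possible rank between roughly $(\log n)^{1/8}$ and $O(n^{1/3})$. A bound on $n$ that passes through the number of solutions of a linear equation in $d$ unknowns is necessarily at least exponential in $d$, since $x_1+\dots+x_d=1$ has at least $d!/2$ solutions in powers of $2$. We show that $n$ is in fact at most quasi-polynomial in $d$.

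All matrices below are complex unless another field is named, powers may have arbitrary integer exponents, and $\log$ is the binary logarithm. We always assume that $d\ge2$ and $r\ge1$.

\begin{theorem}\label{powers}
Let $q\ge2$ be an integer and let $M$ be an $n\times n$ matrix of rank at most $d$. If every off-diagonal entry of $M$ is a power of $q$ and no diagonal entry is, then
\[
n\le d^{\,\log_q d+8}.
\]
\end{theorem}

For $q=2$ and $n\geq 2$ this says that the rank is at least $2^{\sqrt{\log n}-4}$. For the general result, define the {\em algebraic rank} of a group $G\le\C^*$ to be the rank of $G\cap\Qb$. Every group of rank one has algebraic rank at most one, whatever roots of unity it contains.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G\le\C^*$ have rank at most $r$ and algebraic rank at most one. If $M=(m_{ij})$ is an $n\times n$ matrix of rank at most $d$ with $m_{ij}\in G$ for all $i\ne j$ and $m_{jj}\notin G$ for all $j$, then
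\[
n\le d^{\,C(r+\log d)}.
\]
If $G$ has algebraic rank zero, then $n\le d^{\,Cr}$.
\end{theorem}

Both theorems come from a rigidity phenomenon: a low rank matrix with entries in $G$ keeps a fairly low rank when the generators of $G$ are replaced by arbitrary numbers. For a homomorphism $\phi:G\to\C^*$ and a matrix $M$ with entries in $G\cup\{0\}$, let $\phi(M)$ be the matrix obtained by applying $\phi$ to each nonzero entry.

\begin{theorem}\label{hom}
There is an absolute constant $C$ with the following property. Let $G\le\C^*$ have rank at most $r$ and algebraic rank at most one, and let $M$ be a matrix of any dimensions, of rank at most $d$, with entries in $G\cup\{0\}$. Then every homomorphism $\phi:G\to\C^*$ satisfies
\[
\rank\phi(M)\le d^{\,C(r+\log d)}.
\]
If $G$ has algebraic rank zero, then $\rank\phi(M)\le d^{\,r+3}$.
\end{theorem}

For instance, if the entries of a matrix of rank $d$ are powers of $2$, then its entrywise inverse and all its entrywise powers have rank $d^{O(\log d)}$, however large the exponents are.

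Up to the value of $C$, Theorem \ref{hom} is best possible for all $r\le\sqrt d$, and its term $\log d$ is needed already for the powers of $2$. The first bound of Theorem \ref{main} is best possible for $\log d\le r\le\sqrt d$, and the second for all $r\le\sqrt d$. Two questions remain open. We do not know whether the bound in Theorem \ref{powers} can be made polynomial, and our method does not cover groups of algebraic rank two or more, such as the one generated by $2$ and $3$.

The proofs do not use the Subspace Theorem. We replace the generator by a variable and look at a nonzero minor. The low rank of Hadamard powers, which is the basic tool of \cite{Alon1,AS}, gives this minor many roots of very high multiplicity, more than an integer polynomial of its size can have. Playing integrality against size in this manner is a familiar device, used for example by Dobrowolski \cite{Do} and L\"uck \cite{Lu}. To make the bounds independent of the generator we use Dimitrov's solution of the Schinzel--Zassenhaus conjecture \cite{Di}.

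Section 2 collects the tools. Section 3 contains the short proof of Theorem \ref{powers}, which already shows the main idea. In Section 4 we prove Theorems \ref{hom} and \ref{main} and give the matching examples. Applications follow in Section 5, and remarks and open problems in Section 6.

\section{The main tools}

\begin{enumerate}
\item Hadamard products.

We write $A\bullet B$ for the entrywise product of two matrices and $A^{\bullet k}$ for the $k$-th entrywise power. Since $A\bullet B$ is a submatrix of $A\otimes B$, over any field we have
\begin{equation}\label{had}
\rank(A\bullet B)\le\rank A\cdot\rank B .
\end{equation}

\item Filling in the diagonal.

We repeatedly use the fact that if $A$ and $B$ agree off the diagonal, then they differ in at most $\rank A+\rank B$ diagonal positions. We also need a standard consequence of the Schur complement formula. An {\em off-diagonal block} is a submatrix whose set of row indices is disjoint from its set of column indices.

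\begin{lemma}\label{fill}
Let $x_{ij}$, for $i\ne j$ in $[n]$, be elements of a field $F$, and suppose that every off-diagonal block has rank at most $R$. Then there are a set $J\subset[n]$ with $|J|\ge n-2R$ and elements $x_{jj}\in F$ for $j\in J$, such that $(x_{ij})_{i,j\in J}$ has rank at most $R$.
\end{lemma}

\begin{proof}
Let $X_{I,I'}$ be a nonsingular off-diagonal block of maximum size, and put $J=[n]\setminus(I\cup I')$. For distinct $i,j\in J$ the block with rows $I\cup\{i\}$ and columns $I'\cup\{j\}$ is singular, so $x_{ij}=X_{i,I'}X_{I,I'}^{-1}X_{I,j}$. Define $x_{jj}$ by the same formula.
\end{proof}

\item The roots of a determinant.

By an {\em absolute value} $|\cdot|_v$ on $\Qb\subset\C$ we mean either the usual one or an extension of a $p$-adic absolute value with $|p|_p=1/p$. Put $\log^+x=\max(0,\log x)$.

\begin{lemma}\label{roots}
Let $X(t)$ be an $N\times N$ matrix, nonsingular over $\Q(t)$, each of whose entries is zero or a power of $t$. For every absolute value $|\cdot|_v$,
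\[
\sum_{\gamma\in\Qb^*}\big(N-\rank X(\gamma)\big)\log^+|\gamma|_v\le \frac N2\log N .
\]
The same holds with $\log^+|1/\gamma|_v$ in place of $\log^+|\gamma|_v$.
\end{lemma}

\begin{proof}
Let $\Delta(t)=\det X(t)$. This is a nonzero Laurent polynomial with integer coefficients, and by Hadamard's inequality $|\Delta|\le N^{N/2}$ on the unit circle. After multiplying $X(t)$ by a constant invertible matrix, $N-\rank X(\gamma)$ of its rows vanish at $\gamma$. So $\gamma$ is a root of $\Delta$ of at least this multiplicity. It therefore suffices to show that
\[
\Pi_v=\prod\max(1,|\gamma|_v)\le N^{N/2},
\]
where the product is over the nonzero roots of $\Delta$, with multiplicity.

Let $a$ be the leading coefficient of $\Delta$, so $1\le|a|\le N^{N/2}$. For the usual absolute value, Jensen's formula says that $|a|\Pi_v$ is the geometric mean of $|\Delta|$ on the unit circle, and the bound follows. For a $p$-adic one, Gauss's lemma says that $|a|_p\Pi_v$ is the largest $p$-adic absolute value of a coefficient of $\Delta$. Hence $\Pi_v\le1/|a|_p\le|a|$. The last assertion follows by considering $X(1/t)$.
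\end{proof}

\item Dimitrov's theorem.

\begin{theorem}[Dimitrov \cite{Di}, see also {\cite[Theorem 4.1]{MS}}]\label{dim}
A nonzero algebraic integer of degree $m$ which is not a root of unity has a complex conjugate root $\beta'$ of its minimal polynomial with $|\beta'|\ge2^{1/(4m)}$.
\end{theorem}

If an algebraic number of degree $m$ is not an algebraic integer, then one of its conjugates satisfies $|\beta'|_p>1$ for some $p$. The ramification index is at most $m$, so $|\beta'|_p\ge p^{1/m}$. Thus every $\beta\in\Qb^*$ of degree $m$ which is not a root of unity has a conjugate $\beta'$ such that
\begin{equation}\label{house}
\log|\beta'|_v\ge\frac1{4m}\quad\text{for some absolute value }|\cdot|_v .
\end{equation}

\item Conjugates of roots of unity.

An {\em automorphism} will mean a field automorphism of $\C$. Applying one to all entries of a matrix preserves the rank, and every embedding of a number field in $\C$ extends to an automorphism.

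\begin{lemma}\label{galois}
\begin{itemize}
\item[(i)] For every root of unity $\zeta$ and every integer $a$ there are automorphisms $\sigma_1,\dots,\sigma_m$ with $\sigma_1(\zeta)\cdots\sigma_m(\zeta)=\zeta^a$, where $m=2$ if $a$ is even and $m=3$ if $a$ is odd.
\item[(ii)] If $x$ is algebraic, $\sigma_1,\sigma_2$ are automorphisms, and $x^4\sigma_1(x)\sigma_2(x)$ is a root of unity, then $x$ is a root of unity.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $L$ be the order of $\zeta$, and let $a$ be even. By the Chinese Remainder Theorem there is an integer $u$ with $u\not\equiv0,a\pmod p$ for every prime $p$ dividing $L$. Then $\zeta^u$ and $\zeta^{a-u}$ are conjugates of $\zeta$. For odd $a$, use $a-1$ and the identity automorphism.

(ii) Let $h$ be the absolute logarithmic Weil height, see \cite{BG}. We have $4h(x)=h(\sigma_1(x)\sigma_2(x))\le2h(x)$. So $h(x)=0$, and Kronecker's theorem applies.
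\end{proof}
\end{enumerate}

\section{Proof of Theorem \ref{powers}}

In outline, the argument has two parts. First we show that the off-diagonal blocks keep a low rank when $q$ is replaced by a variable $t$. This allows us to fill in the diagonal with rational functions of $t$. Then we compare multiplication by $M$ with the substitution $t\mapsto qt$. The two operations agree off the diagonal, and hence on most of the diagonal, and this forces the diagonal entries of $M$ to be powers of $q$.

\begin{proposition}\label{lift}
Let $e_{ij}$ be integers and let $q\geq 2$ be an integer. If the matrix $(q^{e_{ij}})$ has rank at most $d$, then $(t^{e_{ij}})$ has rank at most $d^{\,\log_qd+5}$ over $\Q(t)$.
\end{proposition}

\begin{proof}
Let $N$ be the rank of $(t^{e_{ij}})$ and let $X(t)$ be a nonsingular $N\times N$ submatrix. Define the integer $K\geq 0$ by $d^K\le N<d^{K+1}$. Since $X(q^k)=X(q)^{\bullet k}$ has rank at most $d^k$ for $k\geq1$, Lemma \ref{roots} gives
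\[
\sum_{k=1}^K(N-d^k)\,k\log q\le\frac N2\log N<\frac N2(K+1)\log d .
\]
Now $\sum_{k\le K}kd^k\le2Kd^K\le2KN$. Dividing by $\frac N2\log q$ we obtain
\[
K(K-3)<(K+1)\log_qd .
\]
The left side exceeds $(K+1)(K-4)$, so $K+1<\log_qd+5$.
\end{proof}

Let $M=(m_{ij})$ be as in Theorem \ref{powers}. Write $m_{ij}=q^{e_{ij}}$ for $i\ne j$, and put $R=d^{\,\log_qd+5}$. By Proposition \ref{lift}, every off-diagonal block of $(t^{e_{ij}})$ has rank at most $R$. Lemma \ref{fill} provides a set $J$ of at least $n-2R$ indices and a $J\times J$ matrix $X(t)$ of rank at most $R$, with off-diagonal entries $t^{e_{ij}}$ and with some diagonal entries $f_j(t)\in\Q(t)$.

Let $M_J$ be the principal submatrix of $M$ on $J$. The matrices $M_J\bullet X(t)$ and $X(qt)$ agree off the diagonal, and their ranks over $\C(t)$ are at most $dR$ and $R$. Hence
\begin{equation}\label{func}
m_{jj}f_j(t)=f_j(qt)
\end{equation}
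for all but at most $(d+1)R$ indices $j\in J$. If $f_j\ne0$, then $f_j(qt)/f_j(t)$ tends to a power of $q$ as $t\to\infty$. As $m_{jj}$ is not a power of $q$, equation (\ref{func}) implies $f_j=0$.

Finally, consider the principal submatrix of $X(t)$ on the indices with $f_j=0$. Its entries are Laurent polynomials, so we may put $t=1$ without increasing the rank. The result has zeros on the diagonal and ones elsewhere, and therefore there are at most $R+1$ such indices. Altogether
\[
n\le2R+(d+1)R+R+1\le(d+5)R\le d^3R .
\]
This proves Theorem \ref{powers}. \qed

\section{General groups}

Three new difficulties arise in general. An algebraic generator may have all its conjugates very close to the unit circle, the group may contain roots of unity of huge order, and there may be further transcendental generators. We begin with the first of these.

\subsection{One algebraic generator}

\begin{proposition}\label{key}
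Let $X(t)$ be a matrix each of whose entries is zero or a power of $t$. Let $\beta\in\Qb^*$ not be a root of unity, and let $D\ge2$. Suppose that
\[
\rank X(\beta_1^k\beta_2)\le D^{k+1}
\]
for all integers $k\ge r$ and all conjugates $\beta_1,\beta_2$ of $\beta$. Then the rank of $X(t)$ over $\Q(t)$ is at most $D^{\,2r+400\log D}$.
\end{proposition}

\begin{proof}
Passing to a submatrix, we may assume that $X(t)$ is a nonsingular $N\times N$ matrix. Let $K$ be the largest integer with $2D^{K+1}\le N$, so that $N<D^{K+3}$. If $K<\max(2r,12)$ we are done, so assume otherwise.

Let $m$ be the degree of $\beta$ and take the absolute value in (\ref{house}). Choose a conjugate $\beta_1$ for which $\lambda=\big|\log|\beta_1|_v\big|$ is largest. Then $\lambda\ge1/(4m)$, and for every $k\geq1$ and every conjugate $\beta_2$,
\begin{equation}\label{window}
(k-1)\lambda\le\big|\log|\beta_1^k\beta_2|_v\big|\le(k+1)\lambda .
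\end{equation}
Let $k$ run over the multiples of $3$ in $[K/2,K]$, of which there are at least $K/12$, and let $\beta_2$ run over the $m$ conjugates of $\beta$. The intervals in (\ref{window}) are disjoint for these $k$, so the numbers $\gamma=\beta_1^k\beta_2$ are all distinct. Each of them satisfies
\[
N-\rank X(\gamma)\ge\frac N2\qquad\text{and}\qquad\big|\log|\gamma|_v\big|\ge\Big(\frac K2-1\Big)\lambda\ge\frac K{12m}.
\]
Adding the two inequalities of Lemma \ref{roots} gives
\[
\frac{Km}{12}\cdot\frac N2\cdot\frac K{12m}\le N\log N\le N(K+3)\log D\le\frac54NK\log D .
\]
Thus $K\le360\log D$, and the bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{hom}}

We may assume that $G$ is generated by the nonzero entries of $M$. The quotient $G/(G\cap\Qb)$ is finitely generated and torsion-free, so
\[
G=\langle\zeta\rangle\times\langle\alpha\rangle\times\langle\tau_1\rangle\times\dots\times\langle\tau_s\rangle,
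\qquad G\cap\Qb=\langle\zeta\rangle\times\langle\alpha\rangle,
\]
where $s\le r$, the $\tau_i$ have infinite order, $\zeta$ is a root of unity, and $\alpha$ either has infinite order or equals $1$. Put $\tau=(\tau_1,\dots,\tau_s)$ and $T=(\C^*)^s$. Write each nonzero entry of $M$ as $\zeta^{a_{ij}}\alpha^{b_{ij}}\tau^{c_{ij}}$ with $a_{ij},b_{ij}\in\Z$ and $c_{ij}\in\Z^s$, taking $b_{ij}=0$ if $\alpha=1$.

For $(x,y,z)\in\langle\zeta\rangle\times\C^*\times T$, let $\rho(x,y,z)$ be the rank of the matrix obtained from $M$ by changing these entries to $x^{a_{ij}}y^{b_{ij}}z^{c_{ij}}$. Every $\phi(M)$ is of this form, so our task is to bound $\rho$. We know that $\rho(\zeta,\alpha,\tau)\le d$. The function $\rho$ is invariant under automorphisms, and by (\ref{had}) it satisfies $\rho(gg')\le\rho(g)\rho(g')$.

\medskip\noindent{\em Step 1: the transcendental generators.} We claim that
\begin{equation}\label{free}
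\rho(\zeta^k,\alpha^k,z)\le d^k\qquad\text{for all }k\ge r\text{ and all }z\in T .
\end{equation}
This is clear if $s=0$. Otherwise let $Y$ be the smallest Zariski closed subset of $T$ that is defined over $\Qb$ and contains $\tau$. It is irreducible. The condition $\rho(\zeta,\alpha,z)\le d$ is the vanishing of certain Laurent polynomials in $z$ with algebraic coefficients, so it holds on all of $Y$. Let $Y_k$ be the Zariski closure of the set of products of $k$ points of $Y$, with $Y_0=\{1\}$. Then $Y_k$ is irreducible, and for $k\geq1$ we have $\rho(\zeta^k,\alpha^k,z)\le d^k$ on $Y_k$.

It remains to see that $Y_k=T$ for $k\ge s$, for which we use the standard dimension argument. Suppose that $Y_k\ne T$ and $\dim Y_{k+1}=\dim Y_k$. Then $yY_k=Y_{k+1}$ for every $y\in Y$, so all quotients of points of $Y$ lie in the stabilizer of $Y_k$. This stabilizer is a proper closed subgroup of $T$, and hence some monomial $z^c$ with $c\ne0$ equals $1$ on it (see \cite[Chapter 3]{BG}). Thus $z^c$ is constant on $Y$. Since $Y$ has an algebraic point, $\tau^c$ is algebraic, a contradiction. So the dimension of $Y_k$ increases until $Y_k=T$, and (\ref{free}) follows.

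Multiplying by conjugates of $(\zeta,\alpha,\tau)$, we deduce that for all $k\ge r$, all automorphisms $\sigma_1,\dots,\sigma_m$ and all $z\in T$,
\begin{equation}\label{conj}
\rho\Big(\zeta^k\prod_{l=1}^m\sigma_l(\zeta),\ \alpha^k\prod_{l=1}^m\sigma_l(\alpha),\ z\Big)\le d^{\,k+m}.
\end{equation}

\medskip\noindent{\em Step 2: the roots of unity.} Let $x\in\langle\zeta\rangle$. By Lemma \ref{galois}(i) we can make the first coordinate in (\ref{conj}) equal to $x$, with $k=r$ and $m\le3$. So there is a $y_0\in\C^*$ such that $\rho(x,y_0,z)\le d^{\,r+3}$ for all $z$. If $\alpha=1$, and in particular if the algebraic rank is zero, then $\rho$ does not depend on its second coordinate and the proof is complete. In general we get
\begin{equation}\label{reduce}
\rho(x,y,z)\le d^{\,r+3}\rho(1,y/y_0,1).
\end{equation}

\medskip\noindent{\em Step 3: the algebraic generator.} Now let $\alpha$ have infinite order. Choose automorphisms with $\zeta^4\sigma_1(\zeta)\sigma_2(\zeta)=1$ and put
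\[
\beta=\alpha^4\sigma_1(\alpha)\sigma_2(\alpha).
\]
By Lemma \ref{galois}(ii), $\beta$ is not a root of unity. For $k\ge r$ and any automorphism $\sigma$, the number $\beta^k\sigma(\beta)$ is the product of $\alpha^{4k}$ and $2k+6$ conjugates of $\alpha$, and the corresponding product formed from $\zeta$ equals $1$. Hence (\ref{conj}) gives $\rho(1,\beta^k\sigma(\beta),1)\le d^{\,6(k+1)}$. By invariance under automorphisms,
\[
\rho(1,\beta_1^k\beta_2,1)\le d^{\,6(k+1)}
\]
for all conjugates $\beta_1,\beta_2$ of $\beta$. Apply Proposition \ref{key}, with $D=d^6$, to the matrix whose nonzero entries are $t^{b_{ij}}$. Specializing $t$ does not increase the rank, so $\rho(1,y,1)\le D^{\,2r+400\log D}$ for every $y\in\C^*$. Together with (\ref{reduce}) this proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}

We first treat finite groups.

\begin{lemma}\label{torsion}
Let $\Gamma\le\C^*$ be finite and let $D\ge2$. If an $n\times n$ matrix $Z$ of rank at most $D$ has all off-diagonal entries in $\Gamma$ and no diagonal entry in $\Gamma$, then $n\le2D^6$.
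\end{lemma}

\begin{proof}
By Lemma \ref{fill} over $\Qb$, after deleting at most $2D$ indices $Z$ agrees off the diagonal with a matrix of algebraic numbers of rank at most $D$. So at most $4D$ diagonal entries of $Z$ are transcendental.

Let $\zeta$ generate $\Gamma$, and choose automorphisms with $\zeta^4\sigma_1(\zeta)\sigma_2(\zeta)=1$. The matrix $Z^{\bullet4}\bullet\sigma_1(Z)\bullet\sigma_2(Z)$ has rank at most $D^6$ and agrees with the all-ones matrix off the diagonal. Hence at most $D^6+1$ of its diagonal entries differ from $1$. By Lemma \ref{galois}(ii), all but at most $D^6+4D+1$ diagonal entries of $Z$ are roots of unity.

Let $Z'$ be the principal submatrix on these indices. Its entries are powers of a single root of unity, so by Lemma \ref{galois}(i) the matrix $(Z')^{\bullet|\Gamma|}$ is a Hadamard product of at most three conjugates of $Z'$. It thus has rank at most $D^3$. Its off-diagonal entries equal $1$ and its diagonal entries do not, so $Z'$ has at most $D^3+1$ rows. In total $n\le D^6+D^3+4D+2\le2D^6$.
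\end{proof}

Let $M$ be as in Theorem \ref{main}, and let $R\geq2$ be the bound that Theorem \ref{hom} gives for $G$ and $d$. We may assume that $G$ is generated by the off-diagonal entries. Then $G=\Gamma\times\langle g_1\rangle\times\dots\times\langle g_s\rangle$, where $\Gamma$ is finite and the $g_i$ have infinite order. Put $g=(g_1,\dots,g_s)$, and for $i\ne j$ write $m_{ij}=\zeta_{ij}g^{e_{ij}}$ with $\zeta_{ij}\in\Gamma$ and $e_{ij}\in\Z^s$.

By Theorem \ref{hom}, every off-diagonal block of $(t^{e_{ij}})$ has rank at most $R$ for each $t\in(\C^*)^s$, and therefore also when $t=(t_1,\dots,t_s)$ consists of variables. Lemma \ref{fill} gives a matrix $X(t)$ over $\C(t)$, indexed by at least $n-2R$ indices, of rank at most $R$, with off-diagonal entries $t^{e_{ij}}$ and diagonal entries $f_j(t)$. For a second set of variables $u$, the matrices $X(t)\bullet X(u)$ and $X(tu)$ agree off the diagonal. So for all but at most $R^2+R$ of these indices,
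\begin{equation}\label{char}
f_j(t)f_j(u)=f_j(tu).
\end{equation}
As in Section 3, putting $t=(1,\dots,1)$ shows that $f_j=0$ for at most $R+1$ indices.

A nonzero rational function satisfying (\ref{char}) is a monomial. Indeed, if it is regular and nonzero on a nonempty Zariski open set $U$, then by (\ref{char}) it is so on $U\cdot U=(\C^*)^s$. Hence it is a unit $ct^e$ of the ring of Laurent polynomials, and (\ref{char}) gives $c=1$. We thus obtain a set $J$ with $|J|\ge n-R^2-4R-1$ such that $f_j=t^{e_{jj}}$ for all $j\in J$, with $e_{jj}\in\Z^s$.

On $J$ we may substitute $t=g^{-1}$. The matrix $Z=(m_{ij}g^{-e_{ij}})_{i,j\in J}$ then has rank at most $dR$ by (\ref{had}). Its off-diagonal entries are the $\zeta_{ij}$, and its diagonal entries are not in $\Gamma$, because $m_{jj}\notin G$. By Lemma \ref{torsion},
\[
n\le R^2+4R+1+2(dR)^6\le3(dR)^6,
\]
which gives both bounds of Theorem \ref{main}. \qed

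\subsection{Two examples}\label{examples}

Let $S_k=(|U\cap V|)$, where $U$ and $V$ range over the $k$-dimensional subspaces of $\F_2^{2k}$. There are at least $2^{k^2}$ such subspaces. The entries of $S_k$ are powers of $2$, and as the Gram matrix of the characteristic vectors it has rank at most $d=4^k$. If $\phi(2)$ is large enough, then $\phi(S_k)$ is diagonally dominant, so
\[
\rank\phi(S_k)\ge2^{k^2}=d^{\,(\log d)/4}.
\]
Thus the exponent in Proposition \ref{lift} is correct up to a factor of $4+o(1)$ when $q=2$.

Next let $\tau$ be transcendental, and let $M=(\tau-|A\cap B|)$, where $A$ and $B$ range over the $r$-subsets of $[d]$. Each entry is the same bilinear form evaluated at two characteristic vectors, so the rank is at most $d$. The off-diagonal entries lie in the group generated by $\tau,\tau-1,\dots,\tau-r+1$, which has rank $r$ and algebraic rank zero, and the diagonal entry $\tau-r$ does not. For $r\le\sqrt d$ the order of $M$ is $\binom dr\ge d^{\,r/2}$. Moreover, on the group of rank $r+1$ generated by all the entries there is a homomorphism $\phi$ sending $\tau-r$ to $2$ and the other generators to $1$, and $\phi(M)$ is nonsingular. These two examples justify the claims of optimality made in the introduction.

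\section{Applications}

In this section $C$ denotes an absolute constant, not necessarily the same each time.

\subsection{Matrices with few distinct entries}

Suppose that each row of a matrix of rank $d$ has at most $s$ distinct values below the diagonal, all different from its diagonal entry. The polynomial method gives $n\le\binom{d+s}{s}$, see \cite{AS}, and see \cite{Bukh,RY} for the extent to which bounds of this type are attained. For values in a geometric progression, the dependence on $s$ drops to linear at a quasi-polynomial cost in $d$.

\begin{theorem}\label{few}
Let $G$ be as in Theorem \ref{main}, and let $M$ be an $n\times n$ matrix of rank at most $d$ with off-diagonal entries in $G$. Suppose that each row has at most $s$ distinct values below the diagonal, all different from the diagonal entry of that row. Then
\[
n\le(s+1)\,d^{\,C(r+\log d)}.
\]
\end{theorem}

\begin{proof}
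Theorem \ref{main} bounds the number of diagonal entries outside $G$, so we may delete them and assume that all entries lie in $G$. As in \cite{AS}, apply to each row the monic polynomial, of degree at most $s$, whose roots are the values below the diagonal in that row. The result is triangular and nonsingular. It equals $\sum_{l=0}^sD_lM^{\bullet l}$ for certain diagonal matrices $D_l$. Each $M^{\bullet l}$ has rank at most $d^{\,C(r+\log d)}$, by Theorem \ref{hom} with $\phi(x)=x^l$.
\end{proof}

This is tight for the powers of $2$, up to the value of $C$. Take the tensor product of $S_k$ with the rank one matrix $(2^{(k+1)(a-b)})_{1\le a,b\le h}$. It has rank at most $d=4^k$, each row has at most $s=(k+1)h$ distinct values, and the diagonal value $2^k$ occurs nowhere off the diagonal. Its order is at least $s\,d^{\,(\log d)/4}/(k+1)$.

\subsection{Distance sets}

The squared distances between points of $\R^d$ form a matrix of rank at most $d+2$ with zero diagonal. Theorem \ref{main} therefore improves the exponential bound of \cite{AS} on distance sets as follows.

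\begin{corollary}
Let $G$ be as in Theorem \ref{main}. If all squared distances between $n$ distinct points of $\R^d$ lie in $G$, then $n\le d^{\,C(r+\log d)}$. In particular, a set in $\R^d$ whose distances all belong to one geometric progression, of any ratio, has at most $d^{\,C\log d}$ points.
\end{corollary}

\subsection{Exponential distance matrices and sets of lines}

\begin{theorem}\label{expdist}
Let $\theta\in\C^*$ not be a root of unity. Let $M$ be an $n\times n$ matrix of rank at most $d$ with ones on the diagonal, in which each off-diagonal entry is zero or of the form $\theta^e$ with $e$ a positive integer. Then $n\le d^{\,C\log d}$.
\end{theorem}

\begin{proof}
Define $\phi$ on $\langle\theta\rangle$ by $\phi(\theta)=1/n$. Then $\phi(M)$ is diagonally dominant, so it has rank $n$. Apply Theorem \ref{hom}.
\end{proof}

For example, for every connected graph on $n$ vertices and every such $\theta$, the matrix $(\theta^{\,\mathrm{dist}(u,v)})$ has rank $2^{\Omega(\sqrt{\log n})}$. This is tight, since $2^{-k}S_k$ is the matrix of this kind for a Grassmann graph and $\theta=1/2$.

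\begin{corollary}
Let $0<\theta<1$. A set of lines through the origin of $\R^d$ or $\C^d$, in which the cosine of every angle is zero or a power of $\theta$, has at most $d^{\,C\log d}$ members.
\end{corollary}

\begin{proof}
Choose unit vectors $u_i$ on the lines. The matrix $(|\langle u_i,u_j\rangle|^2)$ has rank at most $d^2$, and Theorem \ref{expdist} applies to it with $\theta^2$ in place of $\theta$.
\end{proof}

For a fixed $\theta$, a bound of this shape can also be obtained from the methods of \cite{Alon2}. The point here is that $C$ stays bounded as $\theta$ tends to $1$. The characteristic vectors of the subspaces in Section \ref{examples} show that the corollary is tight for $\theta=1/2$, up to the value of $C$.

\section{Concluding remarks and open problems}

\begin{itemize}
\item
For the powers of $2$, the minimum rank in the problem of Alon and Solymosi is now known to lie between $2^{\sqrt{\log n}-4}$ and $O(n^{1/3})$. We do not know whether it is $n^{o(1)}$. If signs are allowed, the upper bound improves to $O(n^{1/4})$ by a variant of the construction in \cite{AS}. Let $A$ and $B$ range over the $\Theta(2^{4m})$ affine subspaces of dimension $3$ in $\F_2^m$. The matrix $(3|A\cap B|-4)$ has rank at most $2^m+1$, off-diagonal entries in $\{-4,-1,2,8\}$, and diagonal entries $20$.

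\item
In \cite{AS} the assumption $m_{jj}\notin G$ is also replaced by the {\em rectangle condition}, that $m_{jj}m_{il}\ne m_{ij}m_{jl}$ whenever $i<j\ne l$. In that version no polynomial bound is possible, even for the powers of $2$. Put $h=\lceil k/2\rceil$, and restrict $S_k$ to the graphs of the maps $x\mapsto\sum_{i<h}a_ix^{2^i}$ on $\F_{2^k}$, which form Delsarte's rank metric code \cite{De}. Two of these graphs share at most $2^{h-1}<2^{k/2}$ points, so the rectangle condition holds, and $n\ge2^{k^2/2}=d^{\,(\log d)/8}$.

Conversely, suppose that the rectangle condition holds and that the off-diagonal entries take $s$ values in a group of rank one. Divide each column but the first by its top entry, delete the first row and column, and apply Theorem \ref{few}. This gives $n\le s^2d^{\,O(\log d)}$. It would be interesting to remove the factor $s^2$.

\item
We conjecture that Theorems \ref{main} and \ref{hom} hold, with a bound $d^{\,C(r)\log d}$, for every group of rank $r$. The first open case is the group generated by $2$ and $3$, and it needs a new idea. By the pigeonhole principle there is a nonzero polynomial $P(x,y)$ with coefficients $0,\pm1$ and $O(K^4)$ terms that vanishes at $(2^k,3^k)$ for all $k\le K$. The powers of $P$ show that the size of a minor and its multiplicities at these points, which are all we used in Proposition \ref{lift}, do not lead to a contradiction in two variables.
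\end{itemize}

\begin{thebibliography}{99}

\bibitem{Alon1} N. Alon, Problems and results in extremal combinatorics I, Discrete Math. 273 (2003), 31--53.

\bibitem{Alon2} N. Alon, Perturbed identity matrices have high rank: proof and applications, Combin. Probab. Comput. 18 (2009), 3--15.

\bibitem{AS} N. Alon and J. Solymosi, Rank of matrices with entries from a multiplicative group, Int. Math. Res. Not. (2023); arXiv:2109.00618.

\bibitem{AV} F. Amoroso and E. Viada, Small points on subvarieties of a torus, Duke Math. J. 150 (2009), 407--442.

\bibitem{BG} E. Bombieri and W. Gubler, Heights in Diophantine Geometry, Cambridge University Press, 2006.

\bibitem{Bukh} B. Bukh, Ranks of matrices with few distinct entries, Israel J. Math. 222 (2017), 165--200.

\bibitem{De} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, J. Combin. Theory Ser. A 25 (1978), 226--241.

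\bibitem{Di} V. Dimitrov, The Schinzel--Zassenhaus conjecture, Ann. of Math.; preprint version arXiv:1912.12545, Theorem 1.

\bibitem{Do} E. Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial, Acta Arith. 34 (1979), 391--401.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, Linear equations in variables which lie in a multiplicative group, Ann. of Math. 155 (2002), 807--836.

\bibitem{Lu} W. L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, Geom. Funct. Anal. 4 (1994), 455--481.

\bibitem{MOS} A. Manning, A. Ostafe and I. E. Shparlinski, Counting matrices over finite rank multiplicative groups, arXiv:2502.07100.

\bibitem{MS} J. McKee and C. Smyth, Around the Unit Circle, Springer, 2021.

\bibitem{RY} F. Rakhmonov and C. H. Yip, Low-rank matrices with three prescribed off-diagonal values over $\F_p$, arXiv:2610.39908.

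\end{thebibliography}

\end{document}
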